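\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{tikz}
\usepackage[breaklinks]{hyperref}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\id}{\mathrm{id}}

\title{\normalsize\textbf{THE GOUSSAROV-POLYAK-VIRO THEOREM FOR KNOTS AND LINKS OF CODIMENSION AT LEAST THREE}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
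\noindent
We prove the Goussarov-Polyak-Viro theorem for smooth links of spheres of arbitrary dimensions and of codimension at least three. A rational invariant has order at most $n$ with respect to crossing changes if and only if it is given by a Gauss diagram formula with at most $n$ arrows, whose coefficients depend only on the projection. These invariants classify links up to finite ambiguity. The formulas are built from one closed expression for all high-dimensional Milnor invariants, which has the same shape in every dimension. It covers every uni-trivalent tree in the rational classification of links and extends the formulas of Gauniyal and Turchin for tripods. The finite ambiguity cannot be removed: we construct a non-trivial link $S^5\sqcup S^5\hookrightarrow\bbR^9$ with unknotted components that has the same Gauss diagram as a trivial link.
\end{abstract}

\section{Introduction}\label{s:intro}

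By a \textit{link} we mean a smooth embedding of $M=S^{p_1}\sqcup\dots\sqcup S^{p_r}$ into $\bbR^d$, and by a \textit{knot} a link with $r=1$. We always assume that $2\leq p_i\leq d-3$. Haefliger \cite{H1,H2} proved that
$$\cL=\pi_0Emb(M,\bbR^d)$$
is a finitely generated abelian group under connected sum. Its rank was found by Crowley, Ferry and Skopenkov \cite{CFS}. Songhafouo Tsopm\'en\'e and Turchin \cite[Theorem~4.2]{ST} identified $\cL\otimes\bbQ$ with a space of uni-trivalent trees modulo IHX relations. The leaves of these trees are labelled by components $i_0,\dots,i_k$, not necessarily distinct, such that
\begin{equation}\label{eq:adm}
\sum_{a=0}^k(d-2-p_{i_a})=d-3.
\end{equation}

This description resembles the theory of finite type invariants of knots in $\bbR^3$. There, a theorem of Goussarov, Polyak and Viro \cite{GPV}, see also \cite{PV}, says that every invariant of order $n$ is a weighted count of the subdiagrams with at most $n$ arrows in the Gauss diagram of a projection. Gauniyal and Turchin \cite{GT} proposed to develop such a theory in high dimensions, where the double points of the projection to $\bbR^{d-1}$ form a manifold. They treated trees with three leaves, for $(2\ell-1)$-spheres in $\bbR^{3\ell}$. Their formulas consist of linking numbers of double point sets and of terms that depend only on the projection. For knots $S^{4k-1}\hookrightarrow\bbR^{6k}$, Sakai \cite{Sak} had earlier defined finite type invariants by crossing changes and shown that the Haefliger invariant has order two. In all these cases a generic projection has no triple points. To our knowledge, no such formula was known for a tree with more than three leaves.

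We solve the problem for all trees and all dimensions. A classical arrow diagram records the order of the endpoints of its arrows, while the points of a high-dimensional sphere are not ordered. We therefore remove a point from each component and fill the remaining Euclidean space with parallel lines, which we call \textit{strands}. We then count the finite collections of strands on which a given classical arrow diagram appears. For a tree-shaped diagram $T$, condition \eqref{eq:adm} says exactly that these collections are generically isolated. Their signed number is denoted by $\langle T,-\rangle$. Our first main result, Theorem~\ref{t:formula}, is the identity
\begin{equation}\label{eq:intro}
\mu_I(F)=\pm\sum_T\varepsilon(T)\,\langle T,F^I\rangle,\qquad I=(i_0,\dots,i_k).
\end{equation}
Here $\mu_I$ is the Milnor invariant, and $\varepsilon(T)\in\{0,\pm1\}$ is an explicit coefficient that does not depend on the dimensions. The link $F^I$ consists of the components $i_0,\dots,i_k$ of $F$, a repeated component being replaced by parallel copies. The projection may have singularities and multiple points of any kind.

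Our second main result, Theorem~\ref{t:gpv}, is the Goussarov-Polyak-Viro theorem itself. The rational invariants of order at most $n$ are precisely the combinations of products of the expressions \eqref{eq:intro} with at most $n$ arrows in total, with coefficients that are invariants depending only on the projection. They classify links up to finite ambiguity.

High-dimensional Milnor invariants go back to Haefliger \cite{H2} and Koschorke \cite{Kos}. Komendarczyk, Koytcheff and Manin \cite{KKM} study them, with repeated indices, through Massey products. The diagrams and signs in \eqref{eq:intro} are those found by Kravchenko and Polyak \cite{KP} for classical tangles, and the treatment of repeated indices by parallel copies is Milnor's \cite{Mil}. What is new in \eqref{eq:intro} is that these diagrams can be evaluated on a link of any dimension and still compute its Milnor invariants. The program of \cite{GT} also mentions graphs with loops. They contribute only to the higher homotopy groups of spaces of links, which we do not treat.

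\medskip

\textbf{Outline of the paper:} In Section~\ref{s:prelim} we recall longitudes and Milnor invariants, and we define Gauss diagrams.

In Section~\ref{s:formula} we prove \eqref{eq:intro}. No list of Reidemeister moves is needed. We show that the right-hand side is invariant under link homotopy, and then move one component into a wedge of meridians of the others.

In Section~\ref{s:finite} we determine all rational finite type invariants. The main step decomposes a link rationally into Brunnian pieces, each of which can be undone by several independent crossing changes.

In Section~\ref{s:determine} we study how much the Gauss diagram remembers. By Theorem~\ref{t:determine}, it determines the homotopy classes of the longitudes, including their torsion. In even codimension, the oriented manifold of double points alone determines all Milnor invariants. Theorem~\ref{t:example} shows that, unlike in $\bbR^3$, the Gauss diagram does not determine the link.

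Appendix~\ref{s:app} contains a fact about Hopf invariants that is used in Section~\ref{s:formula}.

\medskip

\textbf{Notation:} The last coordinate of $\bbR^d=\bbR^{d-1}\times\bbR$ is vertical. We write $F=(f,h)$ and call $f$ the \textit{projection} and $h$ the \textit{height} of $F$. We put $c_i=d-1-p_i\geq2$ and $W=S^{c_1}\vee\dots\vee S^{c_r}$. A link and its isotopy class are denoted by the same letter. A link is \textit{split} if its components lie in disjoint balls.

\medskip

\textbf{Orientation conventions:} All spheres and Euclidean spaces are oriented. Normal bundles are oriented so that a positive tangent frame followed by a positive normal frame is positive. A \textit{meridian} of the $i$-th component is the oriented boundary $S^{c_i}$ of a small normal disc. The sign of a regular zero of a map $\bbR^N\to\bbR^N$ is the sign of its Jacobian.

\section{Longitudes and the set of double points}\label{s:prelim}

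\subsection{Links with a normal field}\label{ss:field}

A \textit{normal field} on a link is a nowhere tangent vector field along it. Let $\cL^+$ be the set of isotopy classes of links with a normal field. They play the role of framed classical links.

The complement $X_F=\bbR^d\setminus F(M)$ is simply connected. By Alexander duality, the meridians define a map $W\to X_F$ that is an isomorphism on $H_n$ for $n\leq d-2$, and hence on $\pi_n$ for $n\leq d-3$. Pushing the $i$-th component along the normal field thus gives a class
$$\lambda_i(F)\in\pi_{p_i}(W),$$
the $i$-th \textit{longitude}. Its image in $\pi_{p_i}(S^{c_i})$ is the \textit{self-linking class} of the component.

\begin{lemma}\label{l:plus}
The underlying link and the self-linking classes define a bijection
$$\cL^+\to\cL\oplus\bigoplus_{i=1}^r\pi_{p_i}(S^{c_i}).$$
\end{lemma}

\begin{proof}
Every meridian of the $i$-th component is a homotopy equivalence from $S^{c_i}$ to the complement of this component in $S^d$. Hence pushing off gives a fibre homotopy trivialization of the normal sphere bundle, as in \cite{Mas}. So for a fixed link the self-linking classes give a bijection from the homotopy classes of normal fields to $\bigoplus_i\pi_{p_i}(S^{c_i})$. They are also invariant under isotopy.
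\end{proof}

We use this bijection to make $\cL^+$ a finitely generated abelian group.

A link is \textit{regular} if its projection is an immersion whose sheets are in general position at every multiple point. A regular link is always given the upward vertical normal field. The compression theorem \cite{RS} says that if a closed manifold of dimension less than $\dim Q$ is embedded in $Q\times\bbR$ with a normal field, then a $C^0$-small isotopy makes the field vertical. Thus every element of $\cL^+$ has a regular representative.

The Smale invariants \cite{Sm} of the components of its projection form an element
$$\Sm(F)\in\bigoplus_i\pi_{p_i}(V_{d-1,p_i})=\bigoplus_i\pi_{p_i}(V_{d,p_i+1}).$$
The equality comes from the fibration $V_{d-1,p}\to V_{d,p+1}\to S^{d-1}$. The group on the right classifies immersions in $\bbR^d$ with a normal field, so $\Sm$ is well defined on $\cL^+$.

Two components of the same dimension $p$ of a regular link can be \textit{tubed} together. Choose a thin embedded handle $D^1\times D^p\subset\bbR^{d-1}$ that joins them compatibly with the orientations. Since $c_i\geq2$, we can make it meet $f(M)$ only in its ends, away from multiple points. Lift it to $\bbR^d$ and perform surgery along it. The result is a regular link with the same double points.

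\begin{lemma}\label{l:tube}
Suppose that the components $a$ and $b$ of $F$ are tubed together, and let $\nabla$ be the map of wedges that identifies the corresponding two spheres. The longitude of the new component is $\nabla_*(\lambda_a+\lambda_b)$, and the other longitudes are $\nabla_*\lambda_i$.
\end{lemma}

\begin{proof}
Let $X$ be the complement of the lifted handle in $X_F$. By general position, $X\to X_F$ is an isomorphism on $\pi_n$ for $n\leq d-3$. The old and the new longitudes lie in $X$. There the new one is the sum of $\lambda_a$ and $\lambda_b$, as one sees by pushing the handle upwards. The inclusion of $X$ into the complement of the new link acts on meridians as $\nabla$.
\end{proof}

The underlying tubed link does not depend on the handle \cite[\S2.5]{H2}. By Lemmas~\ref{l:plus} and~\ref{l:tube}, tubing is then well defined on $\cL^+$ and takes the trivial link to the trivial link. Moreover, the sum in $\cL^+$ is obtained by placing two regular links side by side and tubing corresponding components. It follows that the $\lambda_i$ are homomorphisms. So is $\Sm$, since the Smale invariant is additive under connected sum \cite{Ker}.

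\subsection{Milnor invariants}

The ring $H_*(\Omega W;\bbZ)$ is the free associative ring on generators $x_i$ of degree $c_i-1$. The Hurewicz image of the adjoint $S^{p_{i_0}-1}\to\Omega W$ of $\lambda_{i_0}(F)$ can therefore be written as
$$\sum\mu_{(i_0,i_1,\dots,i_k)}(F)\,x_{i_1}\cdots x_{i_k}.$$
The sequences $I=(i_0,\dots,i_k)$ that occur are those satisfying \eqref{eq:adm}. We call them \textit{admissible} and put $|I|=k$. There are finitely many, and $k\geq1$ for each of them. The homomorphisms $\mu_I:\cL^+\to\bbZ$ are the \textit{Milnor invariants}.

If $I$ is not constant, then $\mu_I$ vanishes on split links with arbitrary normal fields. By Lemma~\ref{l:plus}, it then does not depend on the normal field.

The following statement assembles known results in the form that we need.

\begin{proposition}\label{p:finite}
The common kernel of $\Sm$ and of all $\mu_I$ is a finite subgroup of $\cL^+$.
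\end{proposition}

\begin{proof}
Let $F$ lie in the kernel. We must show that it has finite order. The Hurewicz map of $\Omega W$ is rationally injective \cite{MM}. After passing to a multiple, we may thus assume that all longitudes of $F$ vanish.

Consider one component, of dimension $p$ and codimension $q=d-p$. It is regularly homotopic to the standard sphere. By \cite[\S4]{H1}, such knots form a quotient of $\pi_{p+1}(SG,SG_q)$, where $SG_q$ is the space of degree one self-maps of $S^{q-1}$ and $SG=\bigcup_qSG_q$. The homotopy groups of $SG$ are finite. Rationally, $SG_q$ is $S^{q-1}$ for even $q$ and $S^{2q-3}$ for odd $q$. All knots with $p=q-1$ are trivial. So our knot has finite order, except possibly when $(p,d)=(4k-1,6k)$.

In this case the knots with a normal field of zero self-linking form a group $\bbZ$. It contains a non-trivial knot lying in $\bbR^{6k-1}$, with the vertical field \cite[Theorem~5.17 and Corollary~6.7]{H1}. By \cite[Theorem~4.1]{GT}, the Haefliger invariant of a knot lying in $\bbR^{6k-1}$ is a fixed multiple of its rational Smale invariant in $\bbR^{6k-1}$. Hence $\Sm$ is injective on this group $\bbZ$, and our knot is trivial.

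A multiple of $F$ therefore has unknotted components and zero longitudes. On the group of links with unknotted components, the longitudes are rationally injective \cite[Lemma~1.3]{CFS}.
\end{proof}

\subsection{Gauss diagrams}

Let $F=(f,h)$ be a regular link. Its \textit{manifold of double points} is
$$L=\{(x,y)\in M\times M\mid f(x)=f(y),\ h(x)>h(y)\}.$$
We think of $(x,y)\in L$ as an arrow with tail $x$ and head $y$. The closed manifold $L$ is oriented, being cut out transversely by the map $f(y)-f(x)$.

Let $\nu$ be the normal bundle of $f$. Whenever $f(x)=f(y)$ and $x\neq y$, the differential of $f$ gives a surjection $\kappa_{xy}:T_yM\to\nu_x$. The \textit{Gauss diagram} of $F$ is the triple $(L,\nu,\kappa)$, where $\nu$ is regarded as an abstract oriented vector bundle. Two Gauss diagrams are \textit{isomorphic} if $L=L'$ and some oriented isomorphism $\nu\cong\nu'$ carries $\kappa$ to $\kappa'$. The maps $\kappa$ determine the orientation of $L$. For a classical knot they amount, up to homotopy, to the signs of the crossings.

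The Gauss diagram determines a neighbourhood of the projection. For classical knots this neighbourhood is the abstract link diagram of \cite{KK}.

\begin{lemma}\label{l:thick}
Let $F$ and $F'$ be regular links with the same oriented manifold of double points.
\begin{enumerate}
\item[(a)] There is a smooth map $\Phi:\bbR^{d-1}\to\bbR^{d-1}$ with $\Phi\circ f=f'$ that has positive Jacobian at all multiple points of $f$.
\item[(b)] If the Gauss diagrams are isomorphic, then $\Phi$ can be chosen to be an orientation-preserving embedding on a neighbourhood of $f(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) There is a homeomorphism $\psi:f(M)\to f'(M)$ with $\psi\circ f=f'$. In suitable local coordinates, the sheets of $f(M)$ are coordinate subspaces $Y_1,\dots,Y_m$. Let $\pi_A$ be the coordinate projection onto $\bigcap_{a\in A}Y_a$. The map
$$\sum_{\emptyset\neq A\subset\{1,\dots,m\}}(-1)^{|A|+1}\,\psi\circ\pi_A$$
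is smooth. It equals $\psi$ on $Y_a$, where the terms $A$ and $A\cup\{a\}$ cancel. A partition of unity glues these local extensions to a map $\Phi$.

At a multiple point the tangent spaces of the sheets span $\bbR^{d-1}$. Hence the derivative of a smooth extension of $\psi^{-1}$ is inverse to $d\Phi$ there. Along $L$, the derivative of $f'(y)-f'(x)$ is that of $f(y)-f(x)$ followed by $d\Phi$. Since the two orientations of $L$ agree, the Jacobian is positive.

(b) The derivative $d\Phi$ induces a bundle map $\theta:\nu\to\nu'$ that carries $\kappa$ to $\kappa'$. The maps $\kappa_{xy}$ are onto, so $\theta$ agrees with the given isomorphism at the multiple points. Interpolating between the two, we get an oriented isomorphism $\theta_1$ that equals $\theta$ near the multiple points. Add to $\Phi$ a map that vanishes on $f(M)$ and near the multiple points, and whose normal derivative lifts $\theta_1-\theta$. The new $\Phi$ has positive Jacobian along the compact set $f(M)$ and is injective on it. So it embeds a neighbourhood of this set.
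\end{proof}

In this situation the links $(f',(1-t)h'+th)$ are regular for all $t\in[0,1]$. We may therefore assume that $h'=h$, so that $F'=(\Phi\times\id)\circ F$.

\section{Formula for the Milnor invariants}\label{s:formula}

Fix an admissible sequence $I=(i_0,\dots,i_k)$ and put $q_a=p_{i_a}$. In this section a \textit{link map} $G$ is a collection of smooth maps
$$G_a=(g_a,h_a):S^{q_a}\to\bbR^{d-1}\times\bbR,\qquad 0\leq a\leq k,$$
with pairwise disjoint images. We identify $S^{q_a}$ with $(\bbR\times\bbR^{q_a-1})\cup\{\infty\}$, preserving orientation. The lines $\bbR\times\{s\}$ are the \textit{strands}.

\subsection{Arrow diagrams on strands}

By a \textit{tree} $T$ we now mean a tree with vertices $0,\dots,k$, rooted at $0$, in which the children of each vertex are linearly ordered. Let $\pi(a)$ be the parent of $a\neq0$. We draw $T$ as an arrow diagram on $k+1$ oriented lines, with one arrow from the line $a$ to the line $\pi(a)$ for each $a\neq0$. On every line the heads come in the prescribed order, and the tail comes after them. See Figure~\ref{f:three}.

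Let $\xi_1,\dots,\xi_k$ be ungraded non-commuting variables, and put $[A,B]=AB-BA$. If a vertex $b$ has the children $a_1,\dots,a_m$ in this order, define recursively
$$w_b=[\dots[[\xi_b,w_{a_1}],w_{a_2}],\dots,w_{a_m}]\quad\text{if }b\neq0,\qquad w_b=w_{a_1}\cdots w_{a_m}\quad\text{if }b=0.$$
Put $w(T)=w_0$, and let $\varepsilon(T)$ be the coefficient of $\xi_1\cdots\xi_k$ in $w(T)$.

Explicitly, $\varepsilon(T)\neq0$ if and only if two conditions hold. The children of the root are in increasing order. For all $b\neq0$ and $j$, the vertex $b$, its first $j$ children and their descendants form an interval of integers. In that case
$$\varepsilon(T)=(-1)^{\#\{a\,\mid\,0<a<\pi(a)\}}.$$

To place the diagram on the spheres, we choose a strand $s_a\in\bbR^{q_a-1}$ for each $a$, and for $a\neq0$ the positions $t_a,\tau_a\in\bbR$ of the head and the tail of the $a$-th arrow. The head and the tail are the points
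$$y_a=(t_a,s_{\pi(a)})\in S^{q_{\pi(a)}},\qquad z_a=(\tau_a,s_a)\in S^{q_a}.$$
The coordinates $(s_0;t_1,\tau_1,s_1;\dots;t_k,\tau_k,s_k)$ range over an oriented Euclidean space $P$, which is the same for all trees. By \eqref{eq:adm},
$$\dim P=q_0-1+\sum_{a=1}^k(q_a+1)=k(d-1).$$
Let $P_T\subset P$ be the cone on which the endpoints are in the order of the diagram. It is given by the inequalities
\begin{equation}\label{eq:cone}
t_{a_1}\leq\dots\leq t_{a_m}\leq\tau_b
\end{equation}
for all vertices $b$ with children $a_1,\dots,a_m$, the last inequality being omitted for $b=0$. These inequalities are linearly independent, so $P_T$ is a manifold with corners. Define
$$\varphi_T:P\to(\bbR^{d-1})^k,\qquad\varphi_T=\big(g_{\pi(a)}(y_a)-g_a(z_a)\big)_{a=1,\dots,k}.$$
A \textit{realization} of $T$ in $G$ is a zero of $\varphi_T$ in $P_T$ at which $h_a(z_a)>h_{\pi(a)}(y_a)$ for all $a$. In other words, every tail lies vertically above the corresponding head. These heights are never equal at a zero of $\varphi_T$, so the realizations form an open and closed subset of the zeros in $P_T$.

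We call $G$ \textit{generic} if
\begin{enumerate}
\item[(G1)] $g_a(\infty)\notin g_b(S^{q_b})$ for all $a\neq b$;
\item[(G2)] every realization of every tree $T$ is a regular zero of $\varphi_T$ in the interior of $P_T$.
\end{enumerate}
By (G1), the heads and tails of the zeros stay away from $\infty$, so the realizations form a compact set. By (G2), this set is finite. We write $\langle T,G\rangle$ for the sum of the signs of its points. This number does not change under small perturbations of $G$.

\begin{lemma}\label{l:generic}
For almost all $u_1,\dots,u_k\in\bbR^{d-1}$, translating each $g_a$, $a\neq0$, by $u_a$ gives maps that satisfy \textup{(G1)} and \textup{(G2)}. For a smooth homotopy of link maps, almost all such translations achieve \textup{(G1)} at all times, and make $0$ a regular value of $\varphi_T$ on every stratum of $[0,1]\times P_T$.
\end{lemma}

\begin{proof}
Put $u_0=0$. The translations add the vector $(u_{\pi(a)}-u_a)_a$ to $\varphi_T$. Since $T$ is a tree, this vector is an invertible linear function of $(u_1,\dots,u_k)$. So Sard's theorem applies to every stratum. Condition (G1) fails at some time only if $u_a-u_b$ lies in a smooth image of $[0,1]\times S^{q_b}$. This image has measure zero, because $q_b+1<d-1$.
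\end{proof}

\subsection{The formula}

Let $F$ be a link with a normal field $\mathbf n$. Choose small numbers $\delta_0>\dots>\delta_k>0$, and take as the $a$-th component the restriction of $F+\delta_a\mathbf n$ to the $i_a$-th sphere. We call the resulting link, or any sufficiently small perturbation of it, an \textit{$I$-cable} of $F$, and denote it by $F^I$. Generic $I$-cables exist by Lemma~\ref{l:generic}. If the indices in $I$ are distinct, one can take for $F^I$ the corresponding sublink of $F$.

\begin{thm}\label{t:formula}
Let $I$ be an admissible sequence, $F$ a link with a normal field, and $F^I$ a generic $I$-cable of $F$. Then
\begin{equation}\label{eq:main}
\mu_I(F)=\eta_I\sum_T\varepsilon(T)\,\langle T,F^I\rangle,
\end{equation}
where the sign $\eta_I=\pm1$ depends only on $d$ and $p_{i_0},\dots,p_{i_k}$.
\end{thm}

\begin{remark}\label{r:gauss}
For a regular link $G$, the number $\langle T,G\rangle$ is the intersection number of the cone $P_T$ with a product of $k$ manifolds of double points, one for each arrow. So for distinct indices, \eqref{eq:main} involves only the oriented manifold $L$.

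For repeated indices, $L$ has to be pushed off itself, as in the definition of a self-linking number, and the cable does this. If $F$ is regular, a thin cable lies over a small neighbourhood of $f(M)$, which is determined by the Gauss diagram. Indeed, the map $\Phi\times\id$ of Lemma~\ref{l:thick}(b) takes thin cables of $F$ to cables of $F'$ with the same realizations and the same signs. Thus every term of \eqref{eq:main} can be computed from the Gauss diagram of $F$.
\end{remark}

\begin{example}
For $k=1$, formula \eqref{eq:main} counts the crossings at which one component passes over the other, and gives the linking number. For $k=2$ it has the three terms shown in Figure~\ref{f:three}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\foreach \x in {0,4.5,9}{
  \foreach \i in {0,1,2}{
    \draw[thick] (\x+\i,0)--(\x+\i,2.1);
    \node[below] at (\x+\i,0) {\small $\i$};
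  }
}
\draw[->,thick] (1,0.7)--(0,0.7);
\draw[->,thick] (2,1.4)--(0,1.4);
\node at (3.25,1) {$+$};
\draw[->,thick] (6.5,0.7)--(5.5,0.7);
\draw[->,thick] (5.5,1.4)--(4.5,1.4);
\node at (7.75,1) {$-$};
\draw[->,thick] (10,0.7)--(11,0.7);
\draw[->,thick] (11,1.4)--(9,1.4);
\end{tikzpicture}
\caption{The formula for $k=2$. The strands are oriented upwards.}\label{f:three}
\end{figure}

Let $L^+_{ab}$ and $L^-_{ab}$ be the cycles in the component $a$ along which it lies over, respectively under, the component $b$. The signed number of strands that meet one cycle and later a second one is their linking number, up to sign. So up to signs the three terms are
$$lk(L^-_{01},L^-_{02}),\qquad lk(L^-_{12},L^+_{10}),\qquad lk(L^-_{21},L^+_{20}).$$
For $(2\ell-1)$-spheres in $\bbR^{3\ell}$ this is a formula of the kind given in \cite[Theorem~3.4]{GT}.
\end{example}

\begin{example}
The first case with $k=3$ is that of $4$-spheres in $\bbR^7$. The double point sets are immersed surfaces in $\bbR^4$, and the formula has $13$ terms, the diagrams listed in \cite{KP}. The term with all heads on the root counts the strands that meet $L^-_{01}$, $L^-_{02}$ and $L^-_{03}$ in this order.
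\end{example}

\begin{lemma}\label{l:inv}
The sum $\sum_T\langle T,G\rangle\,w(T)$ takes the same value on any two generic link maps that are homotopic through link maps.
\end{lemma}

\begin{proof}
Apply a small translation from Lemma~\ref{l:generic} to a smooth homotopy. This does not change the counts at its ends. The realizations of $T$ in $[0,1]\times P_T$ then form a compact oriented $1$-manifold. Its boundary consists of the realizations at times $0$ and $1$, and of finitely many \textit{face points}, at which exactly one inequality in \eqref{eq:cone} is an equality. We must show that the face points of all trees, counted with their signs and with the weights $w(T)$, sum to zero.

There are two kinds of face points. At the first kind, the heads of two consecutive siblings coincide. Their tails then lie on one vertical line. They have different heights, since they belong to different components. Call the sibling with the higher tail $a$ and the other one $b$. At the second kind, the head of the last child $a$ of a vertex $b\neq0$ coincides with the tail of $b$. In both cases the images of $z_a$, $z_b$ and $y_b$ lie on one vertical line, in descending order.

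Detach from $T$ the branch rooted at $a$. It does not contain $b$. Consider the three trees obtained by attaching it again:
\begin{itemize}
\item in $T_1$, the vertex $a$ is the sibling immediately before $b$;
\item in $T_2$, it is the sibling immediately after $b$;
\item in $T_3$, it is the last child of $b$.
\end{itemize}
One of them is $T$. Keep the time and all coordinates except $t_a$. Put $t_a=t_b$ for $T_1$ and $T_2$, and $t_a=\tau_b$ for $T_3$. This gives a face point for each of the three trees, and each of these points leads back to the same triple. So the face points are partitioned into triples.

We compare the signs in a triple. Identify the three faces by forgetting $t_a$, and let $\varphi^j$ denote the $j$-th component of $\varphi$. On the faces, $\varphi_{T_1}$ and $\varphi_{T_2}$ are equal. The map $\varphi_{T_3}$ differs from them only in the component
$$\varphi^a_{T_3}=g_b(z_b)-g_a(z_a)=\varphi^a_{T_1}-\varphi^b_{T_1}.$$
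This is a linear change of determinant one. The three cones are bounded by $t_a\leq t_b$, by $t_a\geq t_b$ and by $t_a\leq\tau_b$, respectively. So $\partial/\partial t_a$ points outwards for $T_1$ and $T_3$, and inwards for $T_2$. The triple therefore contributes
$$\pm\big(w(T_1)-w(T_2)+w(T_3)\big).$$
Let $A=w_a$ and $B=w_b$, computed in $T_1$. In $T_3$ we have $w_b=[B,A]$. If $\pi(b)=0$, the contribution vanishes because $AB-BA+[B,A]=0$. Otherwise it vanishes by the Jacobi identity
$$[[C,A],B]-[[C,B],A]+[C,[B,A]]=0,$$
where $C$ is the bracket formed by $\xi_{\pi(b)}$ and the earlier children of $\pi(b)$.
\end{proof}

\begin{lemma}\label{l:cable}
$\mu_I(F)=\mu_{(0,1,\dots,k)}(F^I)$.
\end{lemma}

\begin{proof}
Take a tubular neighbourhood of $F$ that contains the components $1,\dots,k$ of the cable and misses the component $0$. In its complement, the component $0$ represents $\lambda_{i_0}(F)$. Include this complement into that of the components $1,\dots,k$. The $j$-th meridian of $F$ goes to the sum of the meridians of the components $a\geq1$ with $i_a=j$. On the homology of loop spaces we get the ring map $x_j\mapsto\sum_{i_a=j}x_a$. The monomial $x_1\cdots x_k$ occurs only in the image of $x_{i_1}\cdots x_{i_k}$, and there with coefficient one.
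\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:formula}]
Put $G=F^I$. Let $X$ be the complement of the link $G'=G_1\sqcup\dots\sqcup G_k$, and let $W'$ be the corresponding wedge of $k$ spheres. The class of $G_0$ in $\pi_{q_0}(X)=\pi_{q_0}(W')$ is represented by a map $\alpha:S^{q_0}\to W'$. We take $\alpha$ based at $\infty$ and smooth away from the preimage of the wedge point. By Lemma~\ref{l:cable}, $\mu_I(F)$ is the coefficient of $x_1\cdots x_k$ in the Hurewicz image of the adjoint of $\alpha$.

By Sard's theorem, choose a point $e_a$ in the $a$-th sphere of $W'$, other than the wedge point, so that $(e_1,\dots,e_k)$ is a regular value of
\begin{equation}\label{eq:hopf}
(s_0,t_1,\dots,t_k)\mapsto\big(\alpha(t_1,s_0),\dots,\alpha(t_k,s_0)\big).
\end{equation}
By Lemma~\ref{l:hopf}, the signed number of its preimages with $t_1<\dots<t_k$ is $\mu_I(F)$, up to a sign that depends only on the dimensions. We deform $G$ so that the right-hand side of \eqref{eq:main} becomes this number. By Lemma~\ref{l:inv}, we may apply an ambient isotopy to $G$, and we may replace $G_0$ by any map homotopic to it in $X$.

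Call a point of $G'$ \textit{simple} if the vertical line through it is not tangent to $G'$ and meets $G'$ nowhere else. The chords and tangents of $G'$ through a given point have a set of directions of measure zero. So after a rotation the points $G_a(\infty)$, $a\geq1$, are simple. The simple points form an open set. Since $q_a\geq2$, every neighbourhood of $\infty$ in $S^{q_a}$ contains an entire strand. We can thus choose a point $m_a\in\bbR^{q_a}$ whose strand consists of simple points.

Represent the $a$-th meridian by a small round sphere centred at $G_a(m_a)$. Take it in the plane spanned by the vertical direction and the normal space of $g_a$ at $m_a$. Join its north pole to a base point by a path that first rises vertically and then stays higher than $G'$. Choose the paths to avoid the vertical lines through the points $G_a(\infty)$, and choose the base point so that it does not project into the projection of $G'$. We obtain a meridian map $\omega:W'\to X$. We take it smooth, constant near the wedge point, and such that $e_a$ is the only preimage of the $a$-th south pole and is a regular one. The south poles are the only points of $\omega(W')$ that lie vertically under $G'$.

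Replace $G_0$ by $\omega\circ\alpha$, and consider a realization of a tree $T$. If $a$ is a child of the root, then $\alpha(y_a)=e_a$ and $z_a=m_a$. The strand through $m_a$ passes under no other component of $G'$, so $a$ has no children. Hence all vertices $a\neq0$ are children of the root. The realizations of such a tree correspond to the preimages of $(e_1,\dots,e_k)$ under \eqref{eq:hopf} with the $t_a$ in the prescribed order. The $t_a$ are distinct, because the $e_a$ are.

Split the $a$-th factor $\bbR^{d-1}$ into the tangent and the normal space of $g_a$ at $m_a$. At a realization, $d\varphi_T$ is then block triangular. Its diagonal blocks are the maps $-dg_a$ and the derivative of \eqref{eq:hopf}, followed by the projections of the meridians at their south poles. So the new link map is generic. The sign of a realization is the sign of the corresponding preimage, times a factor that depends only on the dimensions. Among the trees that occur, only the one with the order $1,\dots,k$ has $\varepsilon(T)\neq0$, and for it $\varepsilon(T)=1$. This proves \eqref{eq:main}.
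\end{proof}

\section{Formulas for all finite type invariants}\label{s:finite}

\subsection{The Goussarov-Polyak-Viro theorem}

Let $f$ be the projection of a regular link. The unordered pairs $\{x,y\}$ with $x\neq y$ and $f(x)=f(y)$ form a closed manifold. Its connected components are the \textit{crossings} of $f$.

An \textit{$m$-cube} is a family of regular links $F_S=(f,h_S)$, indexed by the subsets $S\subset\{1,\dots,m\}$, with a common projection and the following property. There are disjoint sets of crossings $D_1,\dots,D_m$ such that $F_S$ differs from $F_\emptyset$ in the over/under information exactly at the crossings in $\bigcup_{j\in S}D_j$. A function $\cV:\cL^+\to\bbQ$ has \textit{order at most $n$} if
$$\sum_S(-1)^{|S|}\,\cV(F_S)=0$$
for every $(n+1)$-cube. This is modelled on Sakai's definition \cite{Sak}. We change sets of crossings, since in the presence of triple points a single crossing cannot always be changed alone.

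The invariants of order zero are those that depend only on the projection of a regular link. Every function of $\Sm$ is one. An invariant of links without a normal field is regarded as a function on $\cL^+$.

\begin{thm}\label{t:gpv}
A function $\cV:\cL^+\to\bbQ$ has order at most $n$ if and only if it can be written as
\begin{equation}\label{eq:gpv}
\cV(F)=\sum_{|I_1|+\dots+|I_m|\leq n}E_{I_1,\dots,I_m}(f)\;\prod_{j=1}^m\Big(\sum_T\varepsilon(T)\,\langle T,F^{I_j}\rangle\Big),
\end{equation}
where $m\geq0$, the sequences $I_j$ are admissible, and the coefficients $E_{I_1,\dots,I_m}$ are invariants of order zero. Two elements of $\cL^+$ with the same finite type invariants differ by an element of the finite group of Proposition~\ref{p:finite}.
\end{thm}

Each product in \eqref{eq:gpv} counts arrow diagrams with at most $n$ arrows. By Remark~\ref{r:gauss}, it is computed from the Gauss diagram. Non-constant coefficients cannot be avoided, since a knot of infinite order may lie in $\bbR^{d-1}$ and have no double points. The next corollary shows that they are needed only because of the individual components.

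\begin{cor}\label{c:add}
\begin{enumerate}
\item[(a)] Every homomorphism $\cL\to\bbQ$ is a linear combination of the expressions \eqref{eq:main} plus a linear function of the Smale invariants of the projection. In particular, this holds for the coefficient of each tree in any basis of trees of $\cL\otimes\bbQ$.
\item[(b)] Suppose that $\cV:\cL\to\bbQ$ has order at most $n$ and is unchanged by adding split links. Then \eqref{eq:gpv} holds with constant coefficients.
\end{enumerate}
\end{cor}

\subsection{Brunnian decomposition and the proof}

Following Goussarov's notion of $n$-triviality \cite{Gou}, call $g\in\cL^+$ \textit{$k$-reducible}, for $k\geq1$, if there is a $k$-cube with $F_\emptyset=g$ and $F_S=0$ for all $S\neq\emptyset$. Such an element is also $1$-reducible. Let $K\subset\cL^+$ be the subgroup generated by the $1$-reducible elements. Clearly $K\subset\ker\Sm$.

If two regular links $F$ and $F'$ have the same projection, then $F-F'$ is $1$-reducible. To see this, add to both the same regular representative of $-F'$, using the same handles in $\bbR^{d-1}$. Hence every function on $\cL^+/K$ has order zero.

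Put $(\Delta_g\cV)(F)=\cV(F+g)-\cV(F)$.

\begin{lemma}\label{l:diff}
Let $\cV$ have order at most $n$. If $g_j$ is $k_j$-reducible for $j=1,\dots,m$ and $k_1+\dots+k_m>n$, then $\Delta_{g_1}\cdots\Delta_{g_m}\cV=0$.
\end{lemma}

\begin{proof}
Place a regular link $F$ and the $m$ given cubes side by side, and tube them along fixed handles in $\bbR^{d-1}$. We get a cube of dimension $k_1+\dots+k_m$. In the group ring of $\cL^+$, the alternating sum of the vertices of the $j$-th cube is $[g_j]-[0]$. So the alternating sum of $\cV$ over the large cube is $(\Delta_{g_1}\cdots\Delta_{g_m}\cV)(F)$. It is also a signed sum of alternating sums over $(n+1)$-dimensional faces, and these vanish.
\end{proof}

For an admissible $I$, let $N_I=\prod_jn_j!$, where $n_j$ is the number of times that $j$ occurs in $I$.

\begin{lemma}\label{l:brunn}
Let $F\in\ker\Sm$ and let $I$ be admissible. There is an $|I|$-reducible element $g_I\in\cL^+$ such that
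$$\mu_J(g_I)=\begin{cases}N_I\,\mu_J(F)&\text{if $J$ is a reordering of $I$,}\\0&\text{otherwise.}\end{cases}$$
\end{lemma}

\begin{proof}
Let $k=|I|$. Take $F$ regular, and let $C$ be a regular $I$-cable of it. We first work in the group of links with a normal field whose components are numbered $0,\dots,k$ and have dimensions $p_{i_0},\dots,p_{i_k}$. For a sequence $A=(a_0,\dots,a_l)$ of these components, put $\bar A=(i_{a_0},\dots,i_{a_l})$.

Let $\rho_a$ be the endomorphism that deletes the $a$-th component and replaces it by a distant trivial one. The $\rho_a$ are commuting idempotents. Put
$$B=(1-\rho_0)\cdots(1-\rho_k)\,C.$$
Then $\rho_aB=0$ for all $a$. That is, every proper sublink of $B$ is trivial, together with its normal field.

We compute the Milnor invariants of $B$. The invariant $\mu_A\circ\rho_a$ is zero if $a$ occurs in $A$, and equals $\mu_A$ otherwise. So $\mu_A(B)=0$ unless $A$ contains every index, and then $\mu_A(B)=\mu_A(C)$. All summands in \eqref{eq:adm} are positive, so an admissible $A$ that contains every index is a permutation of $(0,\dots,k)$.

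Since $\Sm(F)=0$, the normal bundle of $f$ is trivial. The vertical field therefore extends to a normal $2$-frame of $F$. Moving the parallel copies inside the planes of this frame, we can reorder them arbitrarily by an isotopy. So for a permutation $A$, the link $C$ with its components taken in the order $A$ is isotopic to an $\bar A$-cable of $F$. By Lemma~\ref{l:cable},
\begin{equation}\label{eq:B}
\mu_A(B)=\begin{cases}\mu_{\bar A}(F)&\text{if $A$ is a permutation of $(0,\dots,k)$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

Next we show that $B$ is $k$-reducible. By an isotopy, make the components $1,\dots,k$ round spheres in disjoint balls of $\bbR^{d-1}\times0$, with vertical fields. Apply the compression theorem to the component $0$, with an isotopy so small that it misses the other components. After a perturbation we get a regular representative of $B$. Let $D_a$ be the set of crossings at which the component $a$ passes over the component $0$. Let $B_S$ be obtained by lowering the components $a\in S$ far below all the others. The links $B_S$ form a $k$-cube with the sets $D_1,\dots,D_k$. For $S\neq\emptyset$, the link $B_S$ is the union of a proper sublink of $B$ and a distant trivial link. Hence it is trivial.

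Finally, tube together all components $a$ with the same value of $i_a$, and add a distant trivial component for each index that does not occur in $I$. Use the same handles in $\bbR^{d-1}$ for all $S$. This turns the cube $B_S$ into a cube in $\cL^+$ whose vertices with $S\neq\emptyset$ are trivial. Let $g_I$ be its remaining vertex. By Lemma~\ref{l:tube}, $\mu_J(g_I)=\sum_{\bar A=J}\mu_A(B)$, and the claim follows from \eqref{eq:B}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gpv}]
By Theorem~\ref{t:formula}, the factors in \eqref{eq:gpv} are the Milnor invariants, up to sign. Give $\mu_I$ the weight $|I|$. We must show that $\cV$ has order at most $n$ if and only if it is a polynomial of weighted degree at most $n$ in the $\mu_I$, with coefficients of order zero.

Consider a cube $F_S=(f,h_S)$. For all $S$, use the $I$-cables with components $(f+u_a,h_S+\delta_a)$. Take the $\delta_a$ much smaller than the height differences at the double points of all the $F_S$, and the $u_a$ much smaller than the differences of the $\delta_a$. By Lemma~\ref{l:generic}, we can choose the $u_a$ so that all these cables are generic. The maps $\varphi_T$ do not depend on $S$.

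Since $f$ is an immersion, each arrow $(z_a,y_a)$ of a zero of $\varphi_T$ is close either to the diagonal of $M\times M$ or to a crossing of $f$. In the first case, whether its tail lies above its head does not depend on $S$. In the second case, it depends on at most one of the indicator functions $\mathbf 1_{j\in S}$. So $\mu_I(F_S)$ is a polynomial of degree at most $|I|$ in these indicator functions. Invariants of order zero are constant on the cube. A polynomial of degree at most $n$ has zero alternating sum over an $(n+1)$-cube. Hence \eqref{eq:gpv} has order at most $n$. In particular the $\mu_I$ have finite type, as do all functions of $\Sm$, and the last assertion of the theorem follows.

For the converse, we first find a good basis of $K\otimes\bbQ$. Let $F\in\ker\Sm$, and let $I$ run over the admissible sequences up to reordering. By Lemma~\ref{l:brunn} and Proposition~\ref{p:finite},
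$$F=\sum_Ig_I/N_I\quad\text{in }\cL^+\otimes\bbQ.$$
Therefore $K\otimes\bbQ=(\ker\Sm)\otimes\bbQ$, and this space has a basis $g_1,\dots,g_N\in K$ with the following property. Each $g_j$ is $k_j$-reducible for some $k_j$, and $\mu_J(g_j)=0$ whenever $|J|\neq k_j$. The Milnor invariants are jointly injective on $K\otimes\bbQ$. So there are homomorphisms $\ell_j:\cL^+\to\bbQ$ that are dual to this basis, where $\ell_j$ is a linear combination of the $\mu_J$ with $|J|=k_j$. Give $\ell_j$ the weight $k_j$.

Let $\cV$ have order at most $n$, and fix a coset $F_0+K$. By Lemma~\ref{l:diff}, the function $g\mapsto\cV(F_0+g)$ on $K$ is annihilated by any $n+1$ difference operators along $1$-reducible elements. These elements generate $K$, so the same holds along arbitrary elements of $K$. Thus it is a polynomial function on a finitely generated abelian group. It is constant on the cosets of the torsion subgroup, since a periodic rational polynomial is constant. Hence
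$$\cV(F_0+g)=R\big(\ell_1(g),\dots,\ell_N(g)\big)$$
for a polynomial $R$. By Newton's formula,
$$R(\ell_1,\dots,\ell_N)=\sum_{m_1,\dots,m_N}\big(\Delta_{g_1}^{m_1}\cdots\Delta_{g_N}^{m_N}\cV\big)(F_0)\,\binom{\ell_1}{m_1}\cdots\binom{\ell_N}{m_N}.$$
By Lemma~\ref{l:diff}, only the terms with $\sum_jk_jm_j\leq n$ can be non-zero. Now substitute $\ell_j(g)=\ell_j(F)-\ell_j(F_0)$, where $F=F_0+g$. We see that on the coset, $\cV$ is a polynomial of weighted degree at most $n$ in the $\mu_I(F)$. Choose such a polynomial for each coset. Its coefficients are then functions on $\cL^+/K$, and so they have order zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:add}]
Part (a) follows from Proposition~\ref{p:finite} and Theorem~\ref{t:formula}. For (b), let $F^s$ be the split link obtained from a regular link $F$ by moving its components to widely different heights. Then $F-F^s\in K$ and $\cV(F)=\cV(F-F^s)$. By the preceding proof, $\cV$ is given on $K$ by a single polynomial in the $\mu_I$ of weighted degree at most $n$. Finally, $\mu_I(F-F^s)$ is zero for constant $I$ and equals $\mu_I(F)$ otherwise.
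\end{proof}

\section{What the Gauss diagram determines}\label{s:determine}

\subsection{Longitudes}

\begin{thm}\label{t:determine}
Let $F$ and $F'$ be regular links.
\begin{enumerate}
\item[(a)] If their Gauss diagrams are isomorphic, then $\lambda_i(F)=\lambda_i(F')$ in $\pi_{p_i}(W)$ for all $i$.
\item[(b)] If all codimensions $d-p_i$ are even and the links have the same oriented manifold of double points, then $\mu_I(F)=\mu_I(F')$ for all $I$.
\end{enumerate}
In either case, if the projections are regularly homotopic, then $F-F'$ has finite order.
\end{thm}

\begin{remark}
In odd codimension, the conclusion of (b) still holds for sequences of distinct indices, by Remark~\ref{r:gauss}. We do not know whether it holds for all non-constant sequences.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:determine}]
We may assume that $h'=h<0$. Take $\Phi$ from Lemma~\ref{l:thick}. For a function $\chi:\bbR^{d-1}\to[0,1]$ that equals $1$ near $f(M)$, put
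$$\Psi(y,t)=\big(\Phi(y),\chi(y)\,t\big).$$

(a) Let $\chi$ be supported in the neighbourhood on which $\Phi$ is an embedding. Then $\Psi^{-1}(F'(M))=F(M)$, and $\Psi=\Phi\times\id$ near $F(M)$. So $\Psi$ maps $X_F$ to $X_{F'}$, taking meridians to meridians and longitudes to longitudes.

(b) Let $X'$ be $X_{F'}$ with the half-space $t\geq0$ collapsed to a base point, and let $X'\to X'_\bbQ$ be a rationalization. It is enough to construct a map $X_F\to X'_\bbQ$ that respects meridians and longitudes.

Choose a neighbourhood $U$ of the multiple points of $f$ on which $\Phi$ is an orientation-preserving embedding and $U\cap\Phi^{-1}(f'(M))\subset f(M)$. Choose a compact submanifold $N\subset M$ of codimension zero that meets every component, contains no preimages of multiple points, and satisfies $f(\overline{M\setminus N})\subset U$. Let $E$ be a thin normal disc bundle of $f(N)$ in $\bbR^{d-1}$, with fibres $E_x$, such that $E_x\subset U$ for $x\in\partial N$. Take $\chi$ supported in $U\cup\operatorname{int}E$ and equal to zero on all $\partial E_x$. Then $\Psi$ maps the part of $X_F$ over $\bbR^{d-1}\setminus\operatorname{int}E$ to $X'$. We extend it over $E$, after rationalization.

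For $x\in N$, let $Q_x$ be the space $(E_x\times\bbR)\setminus\{F(x)\}$ with $\partial E_x\times\bbR$ and $E_x\times[0,\infty)$ collapsed to a base point. If $x$ lies in the $i$-th component, then $Q_x\simeq S^{c_i}$. We have to extend the family of based maps $\Psi:Q_x\to X'_\bbQ$ from $\partial N$ to $N$.

Define $E'_x$, $\chi'$ and $Q'_x$ in the same way for $F'$, so that $E'_x=\Phi(E_x)$ and $\chi'\circ\Phi=\chi$ on $E_x$ for $x\in\partial N$. The formula $(y,t)\mapsto(y,\chi'(y)t)$ gives based maps $Q'_x\to X'_\bbQ$ for all $x\in N$. They extend over the fibrewise rationalization, with fibres $(Q'_x)_\bbQ$. For $x\in\partial N$, the map $\Psi$ is the composite of this map with the degree one map $\Phi\times\id:Q_x\to Q'_x$.

Since $c_i$ is odd, $(Q'_x)_\bbQ$ is a $K(\bbQ,c_i)$. So the space of based degree one maps $Q_x\to(Q'_x)_\bbQ$ is weakly contractible, and the family $\Phi\times\id$ extends over $N$. We obtain a map $X_F\to X'_\bbQ$ that respects the meridians at the points of $N$.

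The longitudes of $F$ and $F'$ are represented by $(f,\hat h)$ and $(f',\hat h)$, where $\hat h>h$ is slightly larger than $h$ near the multiple points and is zero on $N$. Our map takes the first to the second. This proves (b).

The last assertion follows from Proposition~\ref{p:finite}.
\end{proof}

\subsection{A non-trivial link with the Gauss diagram of a trivial one}

\begin{thm}\label{t:example}
There are regular links $F,F':S^5\sqcup S^5\hookrightarrow\bbR^9$ with isomorphic Gauss diagrams such that $F$ is trivial and $F'$ is non-trivial in $\cL$. Each component of $F$ and $F'$ is trivial as a knot with a normal field.
\end{thm}

Both links become trivial when one component is lifted above the other, so all their invariants of order zero agree as well. Thus no formula like \eqref{eq:gpv}, with values in any abelian group, can distinguish them.

The construction imitates the twist that turns the classical Borromean rings into the Whitehead link. We detect the result by a version of Sato's invariant \cite{Sato}. Let $M_1\sqcup M_2\subset\bbR^9$ be a link of two unknotted $5$-spheres. A \textit{Seifert pair} for it consists of transverse normally framed compact $6$-manifolds $V_1,V_2\subset\bbR^9$ with $\partial V_i=M_i$ and $V_1\cap M_2=V_2\cap M_1=\emptyset$. The closed framed $3$-manifold $V_1\cap V_2$ defines a class in the stable stem $\pi_3^s=\bbZ/24$.

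\begin{lemma}\label{l:sato}
The parity of this class does not depend on the Seifert pair. In particular, the class is even for the trivial link.
\end{lemma}

\begin{proof}
By symmetry, it suffices to replace $V_1$ by another manifold $V_1'$ and keep $V_2$. The exterior of $M_1$ in $S^9$ is homotopy equivalent to $S^3$. The Pontryagin-Thom maps of $V_1$ and $V_1'$ from this exterior to $S^3$ have degree $\pm1$. Reversing a vector of a framing does not change the parity, so we may assume that the two maps are homotopic.

Restrict the homotopy to $V_2\times[0,1]$, and take the preimage of a regular value. It shows that the classes of $V_1\cap V_2$ and $V_1'\cap V_2$ differ by the class of a closed normally framed $3$-manifold in $M_2\times(0,1)$. This manifold lies in an open subset $\bbR^5\times(0,1)$, on which the stable framing is unique up to homotopy and orientation. So its class comes from $\pi_6(S^3)=\bbZ/12$ and is even. The trivial link has a Seifert pair of disjoint discs.
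\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:example}]
Write the points of $\bbR^9$ as $(\mathbf x,\mathbf y,\mathbf z)\in(\bbR^3)^3$, and consider the discs
\begin{align*}
D_1&=\{\mathbf x=0,\ |\mathbf y|^2/4+|\mathbf z|^2\leq1\},\\
D_2&=\{\mathbf y=0,\ |\mathbf z|^2/4+|\mathbf x|^2\leq1\},\\
D_3&=\{\mathbf z=0,\ |\mathbf x|^2/4+|\mathbf y|^2\leq1\}.
\end{align*}
Their boundaries $M_1,M_2,M_3$ form the Borromean link, in which any two components form a trivial link. We construct a Seifert pair for $M_1\sqcup M_2$ that misses $M_3$.

The disc $D_1$ misses $M_2$ and meets $M_3$ transversely in a $2$-sphere, which bounds a $3$-disc in $M_3$. Remove from $D_1$ a thin neighbourhood of this sphere, and glue in the normal sphere bundle of $M_3$ over the $3$-disc. Call the result $V_1$. Similarly, $D_2$ misses $M_3$ and meets $M_1$ in a $2$-sphere. This sphere bounds the $3$-disc $M_1\cap H$, where
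$$H=\{\mathbf x=0,\ y_1\geq0,\ y_2=y_3=0\}.$$
The same surgery along this disc turns $D_2$ into a manifold $V_2$. Both $V_i$ are homotopy equivalent to $S^3\vee S^3$. Since $\pi_2SO(3)=0$, they can be normally framed.

The intersection $\Sigma=V_1\cap V_2$ is the boundary of a slightly shrunken copy of the $4$-dimensional half-disc $D_1\cap H$. This half-disc meets $M_3$ transversely in one point. So $\Sigma$ is a $3$-sphere that generates $H_3(S^9\setminus M_3)$.

The exterior of $M_3$ in $S^9$ is a tubular neighbourhood of an unknotted $3$-sphere. Let $U\cong S^3\times\bbR^5$ be a tubular neighbourhood of a round $3$-sphere in $\bbR^8$. By an isotopy of $S^9$, move the exterior of $M_3$ into $U\times\bbR$, so that $\Sigma$ generates $H_3(U\times\bbR)$. Each of $M_1$ and $M_2$ bounds an embedded disc in $U\times\bbR$. Give them the inward normal fields of these discs, and apply the compression theorem in $U\times\bbR$, carrying the discs and the $V_i$ along. We obtain a regular trivial link $F$ in $U\times\bbR$.

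Let $\gamma:S^3\to SO(5)$ be a smooth generator of $\pi_3SO(5)=\pi_3SO$. Define a diffeomorphism of $U$ by $\Theta(a,b)=(a,\gamma(a)b)$, and put
$$F'=(\Theta\times\id)\circ F.$$
Since $\Theta$ preserves orientation, $F'$ is a regular link whose Gauss diagram is isomorphic to that of $F$. Its components bound discs whose inward normals are homotopic to the vertical field. So they are trivial together with their fields.

The map $\Theta\times\id$ takes $(V_1,V_2)$ to a Seifert pair for $F'$. It changes the stable framing of $\Sigma$ by its Jacobian matrix, a map $\Sigma\to GL_9^+(\bbR)$. In the splitting $TU=TS^3\oplus\bbR^5$, the derivative of $\Theta$ is block triangular, with diagonal blocks $\id$ and $\gamma$. Since $\Sigma$ generates $H_3(U\times\bbR)$, the Jacobian matrix represents a generator of $\pi_3SO$. The homomorphism $J:\pi_3SO\to\pi_3^s$ is onto, so the class of $\Sigma$ changes by an odd element. By Lemma~\ref{l:sato}, this class is even for $F$. Hence it is odd for $F'$, and $F'$ is non-trivial.
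\end{proof}

\appendix

\section{Connection to loop spaces}\label{s:app}

The following is the geometric description of Hopf invariants due to Boardman and Steer \cite{BS}, in the case that we need. We include the short proof.

\begin{lemma}\label{l:hopf}
Let $W'=S^{n_1}\vee\dots\vee S^{n_k}$ with all $n_a\geq2$, and let $q-1=\sum_a(n_a-1)$. Let $\alpha:S^q\to W'$ be based at $\infty$ and smooth away from the preimage of the wedge point. Let $e_a\in S^{n_a}$ be points other than the wedge point such that $(e_1,\dots,e_k)$ is a regular value of \eqref{eq:hopf}. Then the signed number of its preimages with $t_1<\dots<t_k$ equals the coefficient of $x_1\cdots x_k$ in the Hurewicz image of the adjoint $S^{q-1}\to\Omega W'$, up to a sign that depends only on the $n_a$.
\end{lemma}

\begin{proof}
Regard loops as based maps on $\bbR\cup\{\infty\}$. Let $r_a:W'\to S^{n_a}$ be the retraction, and let $D^+\cong S^k$ be the one-point compactification of $\{t_1<\dots<t_k\}$. Define
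$$\mathcal H:\Omega W'\wedge D^+\to S^{n_1}\wedge\dots\wedge S^{n_k},\qquad(\sigma,t)\mapsto r_1\sigma(t_1)\wedge\dots\wedge r_k\sigma(t_k).$$
This map is continuous, because one of two consecutive factors is the base point when $t_a=t_{a+1}$. It induces a homomorphism $\mathcal H_*:H_{q-1}(\Omega W')\to\bbZ$. The value of $\mathcal H_*$ on the class of the adjoint of $\alpha$ is the degree of a map between spheres, and this degree is the signed number in the statement.

A monomial $x_{j_1}\cdots x_{j_m}$ of degree $q-1$ is represented by a product of spheres. It parametrizes loops that run through the spheres $j_1,\dots,j_m$ of the wedge in this order. If $1,\dots,k$ is not a subsequence of $j_1,\dots,j_m$, then $\mathcal H$ is constant on these loops. Otherwise the monomial is $x_1\cdots x_k$, since all generators have positive degree. For this monomial a general point of the smash product has exactly one preimage, and it is regular. Hence $\mathcal H_*$ is $\pm1$ on $x_1\cdots x_k$ and zero on all other monomials.
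\end{proof}

\end{document}
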